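# The overlap peak as a test of the de Almeida-Thouless transition: exact lower bounds for short-range spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether three-dimensional (3D) spin glasses have a de Almeida-Thouless (dAT) transition is an open problem. Miranda-Filho and Jin recently argued that they do, using a susceptibility $\chi_W$ built from the width of the overlap peak at a fraction $c$ of its height. We prove exact bounds on this observable for the model they simulate. If the Gibbs state at temperature $T$ and field $h$ is unique, then in the thermodynamic limit
$$\chi_W\ \ge\ 8\ln(1/c)\,\chi_{\rm SG}\ \ge\ \frac{32\ln(1/c)\,\bar q}{\sinh^2(2h/T)},$$
where $\chi_{\rm SG}$ is the spin-glass susceptibility and $\bar q$ is the mean overlap. No rate of decay of correlations is assumed. Without a transition in a field, $\chi_W$ must therefore grow at least as $h^{-2}$ wherever the zero-field system is frozen. Under standard critical scaling, the line of maxima of $\chi_W$ then bends to the left even if there is no dAT line. The bound also gives a new test that requires no divergence: a peak that stays narrower than the bound at a single point $(T,h)$ implies a phase transition in a field. We do not decide whether the 3D model passes this test.

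## I. Introduction

The dAT line [1] bounds the glassy phase of the Sherrington-Kirkpatrick model in a field, and its location is now a theorem [2]. Replica symmetry breaking (RSB) in a Gaussian random field has also been proved for long-range chains [3]. For the short-range Edwards-Anderson (EA) model the question is still debated. Droplet theory predicts no transition in any field [4]. Simulations have given conflicting answers [5–7], and field theory suggests that the transition might occur without a divergent correlation length [8]. A recent preprint asserts that the overlap is self-averaging in a Gaussian random field in every dimension [9]. We make no use of that assertion.

Miranda-Filho and Jin [10] proposed a way around the broad tails of the overlap distribution. They measure only the width of its main peak, convert it into a susceptibility $\chi_W$, and locate the temperature $T_{\max}$ at which $\chi_W$ is largest. In 3D they find that $T_{\max}$ decreases with $h$ and that the maximum grows with the size up to $L=20$. In 2D they find that $T_{\max}$ increases and the maximum saturates. They interpret the contrast as evidence for a dAT line in 3D.

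This inference depends on what $\chi_W$ would do if there were no transition. Reference [10] takes its guidance from the ferromagnet and the 2D spin glass, and notes that scaling alone does not fix the direction of the line. Here we derive rigorous constraints on that behavior. Three situations should be distinguished.

*(i) Ferromagnet.* Below $T_c$, a weak field selects one of the two states. The susceptibility is large only near the critical point.

*(ii) Frozen spin glass with no transition in a field.* A uniform field now acts as a random one and selects neither state. We prove that $\chi_W$ is then at least of order $h^{-2}$ throughout the frozen phase. This exceeds the critical-scaling value at $T_c$, so the analogy with the ferromagnet fails.

*(iii) Spin glass with a transition in a field.* We prove that $\chi_W$ diverges if $\chi_{\rm SG}$ diverges on approaching the line from the paramagnet. We also prove that a sufficiently small $\chi_W$ is possible only if the Gibbs state is not unique.

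The argument has two steps. A Poincaré inequality in the signs of the field bounds $\chi_{\rm SG}$ from below. We then transfer this bound to the top of the overlap peak. The second step is needed because a large variance could otherwise come entirely from the tails, which $\chi_W$ is designed to ignore.

The physical mechanism is that of Imry and Ma [11] and Fisher and Huse [4]. The closest precursors of the first step are the nonrigorous Ward identities of replica field theory [12,13]. Related arguments on functions of the disorder give lower bounds on zero-temperature droplets [14] and upper bounds on $\chi_{\rm SG}$ [3]. The second step uses conditioning on a separating grid, as in local limit theorems for Gibbs fields [15]. We are not aware of an earlier proof of either bound.

## II. Models

The EA model on the periodic lattice of $N=L^d$ sites is
$$H=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y-h\sum_x\sigma_x,\qquad \sigma_x=\pm1, \tag{1}$$
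with independent, identically distributed (i.i.d.) symmetric couplings. This includes the Gaussian and $\pm J$ lattice models of Ref. [10].

Let $\epsilon_x$ be independent uniform signs. The substitution $\sigma_x\to\epsilon_x\sigma_x$, $J_{xy}\to\epsilon_x\epsilon_yJ_{xy}$ gives
$$H=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y-h\sum_x\epsilon_x\sigma_x, \tag{2}$$
with $J$ independent of $\epsilon$. It preserves overlaps, squared correlations and the number of Gibbs states. We work with Eq. (2), and our theorems allow any i.i.d. couplings in it.

Thermal and disorder averages are written $\langle\cdot\rangle$ and $[\cdot]$. Put
$$m_x=\langle\sigma_x\rangle,\qquad C_{xy}=\langle\sigma_x\sigma_y\rangle-m_xm_y,\qquad \bar q=[m_0^2],\qquad \chi_{\rm SG}=\sum_y[C_{0y}^2],$$
$$b=h/T,\qquad t=\tanh b,\qquad \lambda=\tfrac12\sinh 2b .$$

Let $P(q)$ be the disorder-averaged probability that two replicas have overlap $q=N^{-1}\sum_x\sigma_x\sigma'_x$, and let $q_*$ be any maximizer of $P$. Fix $0<c<1$. Let $w$ be the length of the longest run of consecutive allowed overlaps that contains $q_*$ and on which $P\ge cP(q_*)$. The observable of Ref. [10] is
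$$\chi_W=Nw^2 .$$
Interpolating between allowed overlaps, or using the outermost crossings, can only increase $w$. For a Gaussian peak of variance $\chi/N$ one has $\chi_W=8\ln(1/c)\,\chi$. The two agree at $c=e^{-1/8}\approx0.882$, which accounts for the fitted values $0.87$–$0.88$ in Ref. [10].

We express the absence of a transition by the following condition.

**(U)** For almost every disorder, the model on $\mathbb Z^d$ has exactly one Gibbs state at $(T,h)$.

Droplet theory predicts (U) for all $T,h>0$, and (U) is known at high temperature for the models of Ref. [10] (see Ref. [16]). By compactness, (U) implies that local expectations in growing cubes converge uniformly over boundary conditions. A superscript $\infty$ denotes quantities in the unique state. In particular, $\bar q\to\bar q^\infty$ as $L\to\infty$.

We call the zero-field system *frozen* at $T$ if
$$q_0(T)=\liminf_{h\downarrow0}\,\liminf_{L\to\infty}\bar q>0 .$$
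By Eq. (8) below, this means that the linear magnetic susceptibility lies below the Curie value $1/T$.

## III. Lower bounds on the susceptibilities

Let $\delta$ be the variance of $m_0^2$ over the signs $\epsilon$ at fixed $J$, averaged over $J$. It measures how much the field changes the magnitude of a local moment, as opposed to its sign.

**Theorem 1.** For all $d$, $L\geq3$, $T>0$ and $h>0$,
$$\chi_{\rm SG}\ge\frac{\bar q}{\lambda^2}, \tag{3}$$
$$\chi_{\rm SG}\ge\frac{\bar q^{\,3}}{9\lambda^2(\sqrt\delta+2\lambda)^2}. \tag{4}$$
Under (U), both inequalities also hold in the infinite-volume state.

*Proof of Eq. (3).* Remove the field at site $y$. In the resulting state, let $u$ and $\mu$ be the means of $\sigma_y$ and $\sigma_x$, and let $K$ be their covariance. Restoring the field with $\epsilon_y=\pm1$ multiplies the weights by a factor proportional to $1\pm t\sigma_y$. Hence
$$m_x^\pm=\mu\pm\frac{tK}{1\pm tu},\qquad C_{xy}^\pm=\frac{(1-t^2)K}{(1\pm tu)^2}. \tag{5}$$

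For a function $f$ of the signs, put $D_yf=\frac12(f|_{\epsilon_y=1}-f|_{\epsilon_y=-1})$. Equation (5) gives $D_ym_x=tK/(1-t^2u^2)$. Since $\lambda=t/(1-t^2)$,
$$(D_ym_x)^2=\lambda^2C_{xy}^+C_{xy}^-\le\frac{\lambda^2}{2}\left\{(C_{xy}^+)^2+(C_{xy}^-)^2\right\}. \tag{6}$$

Reversing all the signs $\epsilon$ reverses $m_0$. Thus, at fixed $J$, the expansion $m_0=\sum_A a_A\prod_{y\in A}\epsilon_y$ over finite sets $A$ has no constant term. Writing $E_\epsilon$ for the average over the signs,
$$E_\epsilon m_0^2=\sum_Aa_A^2\le\sum_A|A|\,a_A^2=\sum_yE_\epsilon(D_ym_0)^2 . \tag{7}$$
Insert Eq. (6) and average over $J$ to obtain Eq. (3).

Under (U), reweighting by a local factor maps the unique state to the unique state of the modified Hamiltonian. Uniqueness also makes $m_0^\infty$ an odd function of $\epsilon$. The proof therefore applies in infinite volume. ∎

Equation (4) is proved in Appendix A. Equation (3) is an equality for independent spins.

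Equation (5) also relates $\bar q$ to the magnetization $M=[\epsilon_0m_0]$ of model (1). Taking $x=y=0$,
$$\frac Mt=\left[\frac{1-u^2}{1-t^2u^2}\right],\qquad 1-\bar q=\left[\frac{1-u^2}{1-t^2u^2}\cdot\frac{(1-t^2)(1+t^2u^2)}{1-t^2u^2}\right].$$
The first fraction lies in $[0,1]$ and the last lies in $[1-t^2,1+t^2]$. Therefore
$$|1-\bar q-M/t|\le t^2 . \tag{8}$$

The usual overlap susceptibility obeys Eqs. (3) and (4) as well, because the matrix $C$ is positive semidefinite:
$$N[\langle q^2\rangle-\langle q\rangle^2]=\chi_{\rm SG}+\frac2N\sum_{xy}[m_xC_{xy}m_y]\ge\chi_{\rm SG}.$$

These bounds on variances do not yet control the peak. The next theorem does.

**Theorem 2.** Assume (U) at $T>0$, $h\ge0$, and let $0<v<\chi_{\rm SG}^\infty$. As $L\to\infty$,
$$P(q)\ge P(q_*)\left(e^{-N(q-q_*)^2/2v}-o(1)\right), \tag{9}$$
uniformly over allowed $q$ with $\sqrt N|q-q_*|$ bounded. Consequently,
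$$\liminf_{L\to\infty}\chi_W\ \ge\ 8\ln(1/c)\,\chi_{\rm SG}^\infty, \tag{10}$$
including when $\chi_{\rm SG}^\infty=\infty$. Equation (9) also holds, with probability tending to one, when $P$ is averaged over any fixed number of samples.

The proof is in Appendices B and C. After conditioning on a grid of spins, the overlap becomes a sum of independent terms. Its conditional variance is at least $v/N$, except with exponentially small probability. So $P$ is approximately a mixture of Gaussians of variance at least $v/N$, and such a mixture cannot have a narrower peak.

The constant in Eq. (10) is optimal, since equality holds for $J=h=0$.

## IV. Results

### A. Position of the susceptibility maximum in a weak field

Reference [10] adopts the scaling form $\chi\propto|T-T_c|^{-\gamma}\mathcal X(h^2/|T-T_c|^\Delta)$, with $\Delta=\beta+\gamma$, for the scenario without a transition. In the critical window and above it, this form gives $\chi=O(h^{-2\gamma/\Delta})$. The exponent is below $2$ because $\beta>0$. The 3D estimates of Ref. [17] give $2\gamma/\Delta\approx1.77$.

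We need only the following consequence of scaling, for a given $A\ge0$:
$$\lim_{h\downarrow0}\ h^2\,\limsup_{L\to\infty}\ \sup_{T\ge T_c-Ah^{2/\Delta}}\chi_W=0 . \tag{11}$$
Equation (11) is a hypothesis, and it is used only in the last statement below.

**Corollary 1.** Suppose that $q_0(T_0)>0$ and that (U) holds at $(T_0,h)$ for all small $h>0$. Then
$$\liminf_{h\downarrow0}\ h^2\,\liminf_{L\to\infty}\chi_W(T_0,h)\ \ge\ 8\ln(1/c)\,T_0^2\,q_0(T_0). \tag{12}$$
If $\delta^\infty\to0$ as $h\downarrow0$, the left side is infinite.

If Eq. (11) holds, then for all small $h$ and all $L\ge L_0(h)$, any maximizer of $\chi_W$ over a temperature range containing $T_0$ satisfies
$$T_{\max}<T_c-Ah^{2/\Delta}. \tag{13}$$

*Proof.* Combine Eq. (10) with Eq. (3) or Eq. (4), and use $\lambda/h\to1/T_0$. By Eqs. (11) and (12), the value at $T_0$ eventually exceeds every value at $T\ge T_c-Ah^{2/\Delta}$. ∎

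Taking $A=0$ shows that the line of maxima lies to the left of $T_c$ when there is no transition. Under these hypotheses, the right-bending line drawn for the droplet scenario in Ref. [10] cannot occur in a model with $T_c>0$. If Eq. (11) holds for every $A$, the line even leaves the critical window.

In 2D, where $T_c=0$, any maximum at positive temperature lies to the right. The opposite directions in 2D and 3D are thus expected from the zero-field phase diagrams alone.

The condition $\delta^\infty\to0$ is natural in droplet theory, where a weak field reverses large domains and leaves typical local magnitudes unchanged. The heuristic droplet estimate [4] is $\chi_{\rm SG}\sim h^{-2(d-\theta)/(d-2\theta)}$, with stiffness exponent $\theta>0$, which is consistent with Corollary 1.

There is also a short-range model in which the hypotheses of Eq. (12) can be proved. The Mattis model [18] is Eq. (1) with $J_{xy}=\xi_x\xi_y$ and independent uniform signs $\xi_x$. It is equivalent to Eq. (2) with $J\equiv1$.

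**Proposition 3.** The 2D Mattis model satisfies (U) for all $T,h>0$. Nevertheless, at every sufficiently low $T$,
$$\liminf_{h\downarrow0}\ h^2\liminf_{L\to\infty}\chi_W\ge4\ln(1/c)\,T^2 .$$

The proof is in Appendix D.

### B. Size dependence and a criterion for the transition

Reference [10] expects $\chi_W$ to diverge at a continuous dAT transition. Theorem 2 proves this.

**Corollary 2.** Fix $h$. If $\chi_{\rm SG}^\infty$ is unbounded on the set of temperatures where (U) holds, then $\sup_T\chi_W\to\infty$ as $L\to\infty$.

*Proof.* Apply Eq. (10) at temperatures with arbitrarily large $\chi_{\rm SG}^\infty$. ∎

Growth over a limited range of sizes is much weaker information. We always have $\chi_W\le4N$, while Eq. (12) requires a limit of order at least $h^{-2}$. In a weak field, the maximum must therefore grow by a large factor even without a transition.

A narrow peak, on the other hand, has no explanation within a unique Gibbs state. Define
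$$R_L=\frac{\chi_W\,\sinh^2(2h/T)}{32\ln(1/c)\,\bar q}.$$

**Corollary 3.** If $\liminf_{L\to\infty}R_L<1$ at some $T,h>0$, then (U) fails at that point. In particular, if $q_0(T)>0$ and $\liminf_L\chi_W(T,h)=o(h^{-2})$, then (U) fails at $(T,h)$ for all sufficiently small $h>0$.

*Proof.* Under (U) we have $\bar q\to\bar q^\infty$. This limit is positive, because $D_0m_0>0$ by Eq. (5). Equations (3) and (10) then give $\liminf_LR_L\ge1$. The hypotheses of the second statement give $\liminf_LR_L\to0$ as $h\downarrow0$. ∎

Since (U) holds at high temperature, a limit below $1$ establishes a phase transition at that field. The test uses one temperature, one field and two quantities obtained from $P(q)$. It involves no fitted exponent and no estimate of $T_c$.

For $c=0.88$ and $T=0.7$, the threshold for $\chi_W$ is about $49\,\bar q$ at $h=0.1$ and $11\,\bar q$ at $h=0.2$. Equation (10) gives a further test, in which $\chi_{\rm SG}^\infty$ is bounded below by the sum of $[C_{0y}^2]$ over any fixed neighborhood of the origin.

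Corollary 3 also changes the meaning of saturation, which Ref. [10] reads as a crossover. In a frozen spin glass, saturation at a value $o(h^{-2})$ would imply a transition. The test therefore does not require the transition to be continuous, which matters for the scenario of Ref. [8].

## V. Discussion

We have not proved or disproved the existence of the dAT transition in the 3D EA model. We have proved bounds that the observable of Ref. [10] must satisfy in that model if the transition is absent. Theorems 1 and 2 and Corollaries 2 and 3 use no scaling assumption. Applying Corollary 1 to the 3D model requires zero-field freezing and, for the direction of the line, Eq. (11). Both are widely accepted, but neither has been proved.

Two further limitations should be kept in mind. First, Theorem 2 takes $L\to\infty$ at fixed $h$ and provides no rate, because (U) provides none. A value $R_L<1$ in a system smaller than the Imry-Ma domains may be a finite-size effect, so its size dependence must be examined. Second, failure of (U) would rule out the droplet picture in a field, but would not by itself establish RSB.

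Reference [10] reports that $\chi_W$ decreases below its maximum. Our results show that this low-temperature side carries information of its own. Without a transition, $R_L$ must eventually reach $1$ or more there, up to corrections that vanish with size. Following $R_L$ with increasing $L$ is therefore a direct way to test the droplet picture.

## Appendix A: Proof of the second inequality in Theorem 1

Write $|\nabla f|^2=\sum_y(D_yf)^2$. We use the $L^1$ Poincaré inequality for independent uniform signs [19],
$$E_\epsilon|f-E_\epsilon f|\le\frac\pi2E_\epsilon|\nabla f| . \tag{A1}$$
Its constant does not depend on the number of signs. It extends to infinitely many signs by conditioning on finitely many and using Jensen's inequality.

Fix $J$ and put
$$f=m_0,\qquad a^2=E_\epsilon f^2,\qquad \delta_J=E_\epsilon(f^2-a^2)^2,\qquad \Gamma^2=E_\epsilon|\nabla f|^2 .$$
Equation (7) gives $a\le\Gamma$. Equation (6) and $|C_{xy}|\le1$ give $|D_yf|\le\lambda$.

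As in the Modica-Mortola estimate for interfaces [20], introduce the odd function
$$g(z)=\int_0^z\max(a^2-s^2,0)\,ds .$$
Its derivative is $2a$-Lipschitz and at most $|a^2-z^2|$. Since $a\le1$,
$$|D_yg(f)|\le\left(|a^2-f^2|+2\lambda\right)|D_yf| .$$
The function $g(f)$ is odd in $\epsilon$ and so has mean zero. Equation (A1) and the Cauchy-Schwarz inequality give
$$E_\epsilon|g(f)|\le\frac\pi2\left(\sqrt{\delta_J}+2\lambda\right)\Gamma .$$

In the other direction, $|g(z)|\ge\frac23a\min(z^2,a^2)$, and
$$E_\epsilon\min(f^2,a^2)=a^2-\tfrac12E_\epsilon|f^2-a^2|\ge a^2-\tfrac12\sqrt{\delta_J}.$$
Combining these estimates with $a\le\Gamma$,
$$a^3\le\tfrac32\left(\tfrac\pi2+\tfrac13\right)\left(\sqrt{\delta_J}+2\lambda\right)\Gamma\le3\left(\sqrt{\delta_J}+2\lambda\right)\Gamma .$$

Now average over $J$. We have $[a^3]\ge\bar q^{\,3/2}$ by Jensen's inequality and $[\Gamma^2]\le\lambda^2\chi_{\rm SG}$ by Eq. (6). The Cauchy-Schwarz and Minkowski inequalities give
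$$\bar q^{\,3/2}\le3(\sqrt\delta+2\lambda)\,\lambda\sqrt{\chi_{\rm SG}},$$
which is Eq. (4). ∎

## Appendix B: Variance of the overlap after conditioning on a grid

Assume (U) and fix $0<v<\chi_{\rm SG}^\infty$. Below, $\kappa$ denotes positive constants independent of $L$.

*(i) One small box.* Let $B$ be a cube of side $r$. Let $v_B(\tau,\tau')$ be the variance of $\sum_{x\in B}\sigma_x\sigma'_x$ when the two replicas have boundary conditions $\tau$ and $\tau'$. Independence of the replicas gives
$$v_B=\sum_{x,y\in B}\left(C^\tau_{xy}C^{\tau'}_{xy}+m^{\tau'}_xC^\tau_{xy}m^{\tau'}_y+m^\tau_xC^{\tau'}_{xy}m^\tau_y\right)\ge\sum_{x,y\in B}C^\tau_{xy}C^{\tau'}_{xy},$$
because covariance matrices are positive semidefinite. Draw $\tau$ and $\tau'$ independently from the infinite-volume state. Then
$$\bar v_r:=[\langle v_B\rangle^\infty]\ge\sum_{x,y\in B}\left[\left(\langle C^\tau_{xy}\rangle^\infty\right)^2\right].$$

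Every term on the right is nonnegative, so we may keep only those with $|x-y|\le\rho$. By (U) and bounded convergence, each such term tends to $[(C^\infty_{xy})^2]$ as the distance from $x$ to the boundary of $B$ grows. Letting $r\to\infty$ and then $\rho\to\infty$,
$$\liminf_{r\to\infty}\ \bar v_r/(r+1)^d\ge\chi_{\rm SG}^\infty .$$
Fix $r$ with $\bar v_r>v(r+1)^d$.

*(ii) One large box.* Let $D$ be a cube of side $R=n(r+1)-1$. It contains $n^d$ small boxes separated by walls one site thick. Put
$$W_D=\sum_{B\subset D}v_B,\qquad Y_D=\min_{\tau,\tau'}\langle W_D\rangle_D^{\tau,\tau'},$$
where the minimum is over boundary conditions on $D$ for the two replicas.

Each $v_B$ is a bounded, nonnegative, local function of the replicas. By (U), when $B$ is far from the boundary of $D$, its expectation is close to $\langle v_B\rangle^\infty$ uniformly in $\tau,\tau'$, with an error that is small on average over the disorder. Hence $\liminf_n[Y_D]/n^d\ge\bar v_r$. Fix $n$ and $\eta>0$ such that
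$$[Y_D]\ge(v+3\eta)(R+1)^d .$$

*(iii) Concentration.* Place $\lfloor L/(R+1)\rfloor^d$ large boxes in the periodic lattice, again separated by walls one site thick. The variable $Y_D$ depends only on the fields in $D$ and the bonds touching $D$. The $Y_D$ are therefore i.i.d. and bounded. Hoeffding's inequality gives $\sum_DY_D\ge(v+\eta)N$, except with probability $e^{-\kappa N}$.

Next condition on the disorder and on both replicas outside the large boxes. The $W_D$ are then independent and bounded, with means at least $Y_D$. A second application of Hoeffding's inequality gives
$$\sum_Bv_B\ge vN, \tag{B1}$$
except with probability $e^{-\kappa N}$.

*(iv) Independent summands.* Let $S=N(1+q)/2$ be the number of sites where the replicas agree. Let $\mathcal F$ consist of the disorder and both replicas outside all the small boxes. Given $\mathcal F$,
$$S=\text{const}+\sum_BX_B,$$
where the $X_B\in\{0,\dots,r^d\}$ count agreements in the small boxes and are independent. The conditional variance of $S$ is $V=\frac14\sum_Bv_B$.

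Mark one site in each small box. Choose $J_0$ so that, with probability at least $1/2$, all couplings at that site have modulus at most $J_0$. Call such a box *regular*. These events are independent, so at least a third of the boxes are regular, except with probability $e^{-\kappa N}$.

In a regular box, some value $i$ of $X_B$ has conditional probability at least $1/(r^d+1)$. Flipping the marked spin of one replica changes $X_B$ by $\pm1$ and multiplies the weight by at least $e^{-2(2dJ_0+h)/T}$. Thus $i$ and one of $i\pm1$ both have conditional probability at least $\kappa$, whatever the boundary conditions.

Let $\mathcal G$ be the event that Eq. (B1) holds and at least a third of the boxes are regular. It is determined by $\mathcal F$. For large $L$ its complement has probability at most $e^{-\kappa N}$, and on $\mathcal G$ we have
$$V\ge V_0:=vN/4 .$$

## Appendix C: From the conditional variance to the width of the peak

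The height of the peak could be as small as $1/(N+1)$, so we need a local estimate with a small relative error. It follows from Cramér's method of exponential tilting. Let $\varphi_{\mu,V}$ be the Gaussian density with mean $\mu$ and variance $V$.

**Lemma.** Let $S$ be an integer constant plus at most $N$ independent variables with values in $\{0,\dots,K\}$. Suppose that at least $\kappa N$ of them give probability at least $\kappa$ to each of two consecutive integers. If $S$ has mean $\mu$ and variance $V$, then
$$\Pr(S=k)=(1+o(1))\,\varphi_{\mu,V}(k)+O(N^{-2}), \tag{C1}$$
uniformly over integers $k$ and over all such sums with fixed $K$ and $\kappa$.

*Proof.* We have $\kappa^3N\le V\le K^2N$. If $|k-\mu|>\sqrt N\ln N$, both $\Pr(S=k)$ and $\varphi_{\mu,V}(k)$ are $O(N^{-2})$, the former by Hoeffding's inequality.

For the remaining $k$, put $\Psi(z)=\ln Ee^{zS}$. Since $|\Psi'''|\le K^3N$, the equation $\Psi'(z)=k$ has a solution $z=O(\ln N/\sqrt N)$. Taylor expansion gives
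$$\Psi(z)-zk=-\frac{(k-\mu)^2}{2V}+o(1),\qquad \Psi''(z)=(1+o(1))V .$$
Let $\Pr_z$ and $E_z$ refer to the law tilted by $e^{zS}$. Then
$$\Pr(S=k)=e^{\Psi(z)-zk}\,{\Pr}_z(S=k).$$

Under the tilted law the summands are still independent, and the two consecutive values have probability at least $\kappa/2$ each. Each such summand has a characteristic function of squared modulus at most $1-\frac12\kappa^2(1-\cos s)$. Hence $|E_ze^{isS}|\le e^{-\kappa'Ns^2}$ for $|s|\le\pi$, with $\kappa'>0$.

For $s=O(N^{-1/2})$, Taylor expansion gives $E_ze^{is(S-k)}=e^{-Vs^2/2+o(1)}$. Fourier inversion and dominated convergence now yield $\Pr_z(S=k)=(1+o(1))/\sqrt{2\pi V}$. ∎

*Proof of Theorem 2.* Let $p(k)$ be the averaged probability that $S=k$. Apply the lemma conditionally on $\mathcal F$, on the event $\mathcal G$. Averaging gives
$$p(k)=(1+o(1))\,G(k)+O(N^{-2}),\qquad G(x)=E\left\{\mathbf 1_{\mathcal G}\,\varphi_{\mu,V}(x)\right\}. \tag{C2}$$

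Since $V\ge V_0$ on $\mathcal G$, each function $e^{x^2/2V_0}\varphi_{\mu,V}(x)$ in this average is log-convex. By Hölder's inequality, so is the average. With $\alpha=(\ln G)'$, it follows that
$$G(x+y)\ge G(x)\exp\left(\alpha(x)y-\frac{y^2}{2V_0}\right) \tag{C3}$$
for all real $x$ and $y$.

At a real maximizer of $G$ we have $\alpha=0$. Equation (C3) then shows that the maximum of $G$ over the integers is at least $e^{-1/(8V_0)}\sup G$.

Let $k_*$ maximize $p$. Since $p(k_*)\ge1/(N+1)$, the additive error in Eq. (C2) is $o(p(k_*))$. Therefore
$$G(k_*)=(1+o(1))\,p(k_*)\ge(1-o(1))\sup G .$$
Taking $x=k_*$ and $y=\alpha(k_*)V_0$ in Eq. (C3) gives $\alpha(k_*)^2V_0=o(1)$. For integers $j=O(\sqrt N)$, Eqs. (C2) and (C3) now give
$$p(k_*+j)\ge p(k_*)\left(e^{-j^2/2V_0}-o(1)\right).$$

Substituting $q-q_*=2j/N$ and $V_0=vN/4$ gives Eq. (9). Hence
$$w\ge(2-o(1))\sqrt{2v\ln(1/c)/N},$$
and letting $v\uparrow\chi_{\rm SG}^\infty$ gives Eq. (10).

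Finally, by Markov's inequality, the thermal probability that $\mathcal G$ fails is at most $e^{-\kappa N/2}$, except on a set of samples of probability $e^{-\kappa N/2}$. For finitely many samples outside this set, Eq. (C2) holds with the disorder average replaced by the sample average. The rest of the proof is unchanged. ∎

## Appendix D: The two-dimensional Mattis model

Take $d=2$ and $J\equiv1$ in Eq. (2). The Aizenman-Wehr theorem [21] states that the 2D ferromagnet in i.i.d. nondegenerate bounded random fields has almost surely a unique Gibbs state at every $T>0$. This is (U). By Eq. (12), it remains to show that $q_0(T)\ge1/2$ at low $T$.

At fixed $T$, let $\psi(b)=\lim_LN^{-1}[\ln Z]$, which does not depend on the boundary conditions. The finite-volume functions are even and convex in $b$, with derivative $M$. Hence
$$\limsup_LM\le\frac{\psi(2b)-\psi(0)}{b}.$$
We will prove that, for small $b$,
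$$\psi(b)-\psi(0)\le b^{5/2}+\zeta(T)\,b^2,\qquad \zeta(T)\to0\ \text{ as }T\to0 . \tag{D1}$$
Equation (8) then gives $q_0\ge1-4\zeta(T)$, as required.

Consider a square with plus boundary conditions, tiled by blocks of side $\ell=\lceil b^{-3/2}\rceil$. Let $\langle\cdot\rangle_+$ be its zero-field average. Let $s_x(\sigma)$ be the majority sign in the block containing $x$, with ties broken in a fixed way, and let $\mathcal N(\sigma)$ count the sites with $\sigma_x\ne s_x$. Then
$$\sum_x\epsilon_x\sigma_x\le\sum_{\rm blocks}\Big|\sum_{x\in{\rm block}}\epsilon_x\Big|+\sum_x\epsilon_x(\sigma_x-s_x).$$
Each absolute value has mean at most $\ell$. Jensen's inequality and $\cosh2b\le e^{2b^2}$ give
$$E_\epsilon\ln\left\langle e^{b\sum_x\epsilon_x\sigma_x}\right\rangle_+\le\frac{bN}{\ell}+\ln\left\langle e^{2b^2\mathcal N}\right\rangle_+ . \tag{D2}$$

Define contours as the connected components of the dual edges separating unequal spins. A contour $\gamma$ of length $|\gamma|\le\ell$ encloses at most $|\gamma|^2$ sites. A longer contour meets at most $18|\gamma|/\ell$ blocks: its Euler tour splits into at most $2|\gamma|/\ell$ pieces of length at most $\ell$, each meeting at most nine blocks.

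In a block met by no long contour, all sites not enclosed by a short contour have the same sign. Therefore
$$\mathcal N\le\sum_{\gamma\ {\rm present}}f(\gamma),\qquad f(\gamma)=18|\gamma|\min(|\gamma|,\ell).$$
For small $b$ we have $36b^2\ell\le1$, so
$$z_\gamma:=e^{2b^2f(\gamma)}-1\le36\,b^2|\gamma|^2e^{|\gamma|}.$$

By the Peierls argument, any specified distinct contours are all present with probability at most $\prod_\gamma e^{-2|\gamma|/T}$. There are at most $4^k$ contours of length $k$ through each of at most $4N$ dual vertices. Expanding the product $\prod_\gamma(1+z_\gamma\mathbf 1_{\gamma\ {\rm present}})$ gives
$$\ln\left\langle e^{2b^2\mathcal N}\right\rangle_+\le\sum_\gamma z_\gamma e^{-2|\gamma|/T}\le144\,Nb^2\sum_{k\ge4}k^2\left(4e^{1-2/T}\right)^k .$$
The last series tends to zero with $T$. Inserting this bound in Eq. (D2) proves Eq. (D1), and hence Proposition 3. ∎
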